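\documentclass{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Which symmetries can solve the Strong CP problem?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaplan, Melia and Rajendran have argued that the $\theta$ angle of QCD labels a quantum state, and that no symmetry can then solve the strong CP problem. The replies to this argument rescue the symmetry solutions by removing the unwanted $\theta$ sectors. We keep every sector and determine which symmetries solve the problem. The large gauge transformation $U=e^{i\hat\theta}$ is a local operator, so couplings and symmetries may contain it. We use this to construct a local CP transformation of QCD that commutes with $U$. It forces $\bar\theta=0$ or $\pi$ in every state and needs no new fields. Nelson--Barr and parity models carry over with their predictions unchanged. Conversely, among transformations linear in the fields, a finite group protects $\bar\theta$ only if it contains such an element, whether or not the group is gauged. The element exists if and only if the Dynkin indices of the fermions obey a divisibility condition. This condition holds for the Standard Model, $SU(5)$ and three-family $Spin(10)$. It fails for three-family $E_6$ and for pure Yang--Mills theory. Even there, ordinary CP and a rolling CP-even scalar can drive $\bar\theta$ to zero in all but an exponentially small fraction of the sectors, without an axion.
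\end{abstract}

\tableofcontents

\section{Introduction}

The electric dipole moment of the neutron is smaller than $1.8\times10^{-26}$ e-cm \cite{Abel}. This requires $\bar\theta=\theta+\arg\det M$ to be below about $10^{-10}$, although neither the vacuum angle $\theta$ nor the phase of the quark mass matrix $M$ has an evident reason to be small. The axion explains this dynamically \cite{PQ}. The main alternative is to impose CP \cite{NB} or parity \cite{Parity}, and to break it spontaneously in a way that keeps $\det M$ real.

Kaplan, Melia and Rajendran (KMR) \cite{KMR}, following Dvali \cite{Dvali05,Dvali22}, hold that the alternative cannot work. They regard $\theta$ as an eigenvalue of the large gauge transformation $U=e^{i\hat\theta}$, on a Hilbert space that contains all of its eigenvalues. A CP invariant Hamiltonian then has CP violating states, and a generic state yields a random $\bar\theta$. They conclude that the solution must be dynamical. Kuchimanchi \cite{Kuchimanchi} and Vecchi \cite{Vecchi} reply that the Hilbert space should consist of one $\theta$ sector, which CP must map to itself. Benabou {\it et al.} \cite{Benabou} argue that gauging parity leaves only $\theta=0,\pi$. The debate is reviewed in \cite{Ai}. These replies remove the unwanted sectors, and so leave open what a symmetry can do if the sectors are present.

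This paper answers that question. We accept the Hilbert space of KMR and obtain three results.
\begin{enumerate}
\item QCD has a local CP transformation that preserves {\bf every} sector. Imposing it sets $\bar\theta=0$ or $\pi$ in every state. The premise of KMR therefore does not imply their conclusion.
\item Within a class of transformations that includes the usual CP and parity operations, this is the only way for a finite symmetry group, global or gauged, to protect $\bar\theta$. We give a necessary and sufficient condition for a gauge theory to admit such a transformation.
\item When the condition fails, the distribution of $\bar\theta$ can still be contracted onto zero by a CP-even scalar.
\end{enumerate}

How can a CP transformation preserve $\theta$? Both sides of the debate use the relation $CUC^\dagger=U^\dagger$, where $C$ denotes ordinary CP. But in a theory with quarks, CP is defined only up to a chiral rotation. A chiral rotation shifts $\theta$, and its angle may itself depend on $\hat\theta$.

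Several ingredients are known. Morchio and Strocchi \cite{MS} showed that the operator measuring $\theta$ lies in the center of the algebra of local observables. Strocchi \cite{Strocchi} proposed that the infinite volume limit then selects a CP conserving sector. We use no such selection. The idea of adding local topological operators to an action is taken from Cherman, Jacobson and Neuzil \cite{CJN}, who used it to shift the vacuum energies of the sectors. Quark masses whose phases track $\theta$ also arise in the models of Agrawal and Howe \cite{AH}, from instantons of an enlarged gauge group. To our knowledge the sector-preserving CP transformation, the classification and the contraction mechanism are new.

We begin in Section \ref{sec:schwinger} with the Schwinger model, where everything is explicit. Section \ref{sec:QCD} treats QCD and the Standard Model. The classification is derived in Section \ref{sec:general} and evaluated for unified groups in Appendix \ref{app}. Gauged parity is discussed in Section \ref{sec:gauged} and the contraction mechanism in Section \ref{sec:inflation}. We conclude in Section \ref{sec:conclusions}.

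\section{Schwinger Model}
\label{sec:schwinger}

Consider electrodynamics in $1+1$ dimensions with one Dirac fermion of charge $e$. The massless theory is exactly solvable \cite{Schwinger}. Its local observables are generated by a free scalar $\varphi$, proportional to the electric field, and by a unitary operator $U=e^{i\hat\theta}$ that commutes with everything. With all sectors kept, the Hilbert space is $L^2(S^1)\otimes\Hs_\varphi$. The chiral fermion bilinear is
\begin{equation}
O(x)=c\,U :\!e^{2i\sqrt\pi\varphi(x)}\!: ,
\end{equation}
with $c$ a real constant. A fermion mass gives the Hamiltonian
\begin{equation}
H=\int dx\left[\tfrac12:\!\Big(\Pi^2+(\partial_x\varphi)^2+\frac{e^2}{\pi}\varphi^2\Big)\!:+\,mO+m^*O^\dagger\right].
\end{equation}
The interaction is proportional to $\cos(2\sqrt\pi\varphi+\bar\theta)$, where $\bar\theta=\hat\theta+\arg m$.

Ordinary parity sends $\varphi(x)\to-\varphi(-x)$ and $U\to U^\dagger$. It exchanges $O$ and $O^\dagger$, and so makes a constant $m$ real. A state with generic $\theta$ still violates parity. This is the situation described by KMR.

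Now notice that $U$ is as local as $O$ and $\varphi$ are. The mass may therefore be a function $m(\hat\theta)$. There is also a second parity,
\begin{equation}
\varphi(x)\to-\varphi(-x),\qquad U\to U,\qquad\text{so that}\qquad O(x)\to U^2O^\dagger(-x).
\end{equation}
It acts locally and squares to one. The Hamiltonian is invariant under it if and only if $m(\theta)e^{i\theta}$ is real for every $\theta$, that is, if and only if $\bar\theta=0$ or $\pi$ in every sector. The simplest invariant choice is $m=m_0U^\dagger$ with $m_0$ real. All the sectors are still present, and they all have the same parity invariant dynamics.

\section{QCD}
\label{sec:QCD}

We work in Weyl gauge and take space to be a three-sphere of arbitrary size. States obey Gauss's law, meaning that they are invariant under gauge transformations connected to the identity. As in the QCD discussion of KMR, nothing more is imposed. The Hilbert space is
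\begin{equation}
\Hs=\int^\oplus d\theta\;\Hs_\theta ,\qquad U=e^{i\theta}\ \text{ on }\Hs_\theta .
\end{equation}

Let us first recall why $U$ is local \cite{MS}. Two gauge transformations of unit winding number differ by one that is connected to the identity, so they act identically on $\Hs$. We can choose a representative that is trivial outside any given ball. Thus $U$ is localized in that ball. Given a local observable, we can instead place the ball away from it. Thus $U$ commutes with every local observable.

Since $U$ is unitary and independent of position, it has dimension zero. The couplings of a local, renormalizable Hamiltonian on $\Hs$ may therefore be smooth periodic functions of $\hat\theta$. Such a Hamiltonian is an ordinary linear operator. In each sector it reduces to a conventional Lorentz invariant theory. These couplings are also familiar. The instanton contribution to the up quark mass \cite{CKS} is proportional to $e^{-i\theta}m_d^*m_s^*$, which on $\Hs$ is the operator $U^\dagger m_d^*m_s^*$.

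We need some standard facts about the canonical theory \cite{Canonical}. Let $N$ be the Chern--Simons number, with $UNU^\dagger=N+1$. Write the quarks as left-handed fields $q_i,q^c_j$, and define
\begin{equation}
H[M,\Theta]=e^{-i\Theta N}\int d^3x\left[\tfrac12({\bf E}^2+{\bf B}^2)+(\text{quark kinetic terms})+(qMq^c+\text{h.c.})\right]e^{i\Theta N}.
\end{equation}
The conjugation shifts ${\bf E}$ by a multiple of $\Theta{\bf B}$, so $\Theta$ is an explicit $\theta$ term.

Call the first antiquark $d^c$, and let $Q$ be the gauge invariant charge that rotates it. Because of the anomaly, the charge that commutes with ${\bf A}$, ${\bf E}$ and the massless Hamiltonian is $Q-N$, for a suitable orientation of space. The operator $W_\alpha=e^{i\alpha(Q-N)}$ respects Gauss's law. It sends $d^c\to e^{i\alpha}d^c$ and leaves the other canonical fields alone, so its action is $2\pi$ periodic in $\alpha$. With $K_\alpha=\mathrm{diag}(e^{i\alpha},1,\dots,1)$, we have
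\begin{equation}
\label{eq:rules}
\begin{aligned}
C&:\ \Hs_\theta\to\Hs_{-\theta}, & H[M,\Theta]&\to H[M^*,-\Theta],\\
W_\alpha&:\ \Hs_\theta\to\Hs_{\theta-\alpha}, & H[M,\Theta]&\to H[MK_\alpha,\Theta],\\
e^{i\kappa N}&:\ \Hs_\theta\to\Hs_{\theta+\kappa}, & H[M,\Theta]&\to H[M,\Theta-\kappa].
\end{aligned}
\end{equation}
The physical angle in the sector $\theta$ is the combination left invariant by the last two maps,
\begin{equation}
\bar\theta(\theta)=\theta+\Theta(\theta)+\arg\det M(\theta).
\end{equation}

What does ordinary CP require? By \eqref{eq:rules}, it requires $M(-\theta)=M(\theta)^*$ and $\Theta(-\theta)=-\Theta(\theta)$. This makes $\bar\theta$ an odd function of $\theta$, but does not make it small. The Hamiltonian of KMR is the case $\bar\theta=\theta$.

Now define a different operator by its action on each sector,
\begin{equation}
\label{eq:newCP}
\CP\big|_{\Hs_\theta}=W_{-2\theta}\,C .
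\end{equation}
Here $C$ takes $\theta$ to $-\theta$, and $W_{-2\theta}$ takes it back. So $\CP$ is unitary on every $\Hs_\theta$, and
\begin{equation}
\label{eq:action}
\CP U\CP^\dagger=U,\qquad \CP d^c\CP^\dagger=U^2\,Cd^cC^\dagger .
\end{equation}
On all the other fields $\CP$ acts as $C$. It reflects space, reverses $G\tilde G$, and maps local operators to local operators. Since $CW_\alpha C^\dagger=W_{-\alpha}$, we also have $\CP^2=C^2$. (Operators are always understood up to a phase in each sector, which drops out of their action on local observables.)

Let us impose $\CP$. By \eqref{eq:rules}, it sends $H[M,\Theta]$ to $H[M^*K_{-2\theta},-\Theta]$ within the sector $\theta$. Invariance is therefore equivalent to
\begin{equation}
\Theta(\theta)=0,\qquad M(\theta)K_\theta\ \text{ real},
\end{equation}
for all $\theta$. It follows that
\begin{equation}
\label{eq:main}
\bar\theta(\theta)=\arg\det\big(M(\theta)K_\theta\big)\in\{0,\pi\}\qquad\text{in every sector.}
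\end{equation}
If no quark is massless in any sector, continuity gives the same value in all of them. Thus $\bar\theta\equiv0$ on an open set of $\CP$ invariant Hamiltonians. The result holds for any superposition or mixture of sectors, and no outcome of a measurement of $\hat\theta$ can change it. The sign of a real determinant remains to be chosen, as it does in conventional models \cite{Vecchi}.

The simplest invariant Hamiltonian is ordinary QCD with real masses, after the replacement
\begin{equation}
m_d\,d\,d^c\ \longrightarrow\ m_d\,U^\dagger d\,d^c .
\end{equation}
This choice commutes with all the $W_\alpha$, so any further dependence on $\hat\theta$ can be forbidden by symmetry. No Goldstone boson appears, since the density of $Q-N$ is not a local observable. Indeed, we now show that the spectrum in each sector is exactly that of massive QCD at $\bar\theta=0$.

The argument applies to any gauge theory with simple factors $G_1,\dots,G_r$ that has, for each $i$, a Weyl multiplet $\psi_i$ with one zero mode in an instanton of $G_i$ and none in instantons of the other factors. Abelian factors have no large gauge transformations on $S^3$ and add no labels. In the Standard Model we may take $d^c$ and one lepton doublet. In left-right and mirror models we add their parity partners as needed. Let $H_0$ be any conventional model with this field content, defined on the single sector $\Hs_0$. Define $H'$ on $\Hs$ by substituting
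\begin{equation}
\psi_i\to U_i^\dagger\psi_i .
\end{equation}
Let $W_\theta$ rotate each $\psi_i$ by $e^{i\theta_i}$. It maps $\Hs_\theta$ onto $\Hs_0$, and it maps $e^{-i\theta_i}\psi_i$ to $\psi_i$. Hence $H'=W_\theta^\dagger H_0W_\theta$ on $\Hs_\theta$, or equivalently
\begin{equation}
\label{eq:lift}
\Hs\cong L^2(T^r)\otimes\Hs_0,\qquad H'\cong 1\otimes H_0 ,
\end{equation}
where $T^r$ is the torus of labels. Any symmetry $g$ of $H_0$ lifts to $W_\theta^\dagger gW_\theta$. The lift preserves every sector, and acts on $U_i^\dagger\psi_i$ as $g$ acted on $\psi_i$. For $g=C$ it is \eqref{eq:newCP}. Equation \eqref{eq:lift} is an exact unitary equivalence. Spontaneous CP breaking, the CKM phase and all radiative and nonperturbative corrections are the same in every sector as in the conventional model.

As an example, take the minimal Nelson--Barr model \cite{BBP}, with one heavy vector-like quark $D,D^c$. Choosing $D^c$ in place of $d^c$, the down-type mass matrix becomes
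\begin{equation}
M_d=\begin{pmatrix}m&0\\ B&\mu\,U^\dagger\end{pmatrix}.
\end{equation}
The lifted CP makes $m$, $\mu$ and the up-type masses real. The complex row $B$ comes from spontaneous CP breaking and generates the CKM phase. The factor $U^\dagger$ in the determinant cancels $\hat\theta$ in $\bar\theta$. The color label appears in just one term of the Hamiltonian, the mass of a quark that can be far above the weak scale.

\section{General Gauge Theories}
\label{sec:general}

Are there other symmetries that work, and does every theory have one? Let the gauge group $G$ have $r$ simply connected simple factors, and possibly abelian ones. A Weyl multiplet in the representation $\rho$ has an index vector $I_\rho\in\Z^r$, which counts its zero modes in a unit instanton of each factor.

Let $F$ be the compact group of linear transformations of the matter fields that commute with $G$ and preserve the kinetic terms. An element $V\in F$ is implemented by an operator $W(V)$ that generalizes $W_\alpha$. It leaves ${\bf A}$ and ${\bf E}$ alone and maps $\theta$ to $\theta-\delta(V)$, where
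\begin{equation}
\delta(V)=\sum_\rho I_\rho\,\arg\det V_\rho\ \in T^r .
\end{equation}
Here $V_\rho$ is the matrix that mixes the fermion multiplets of type $\rho$. The center of $G$ gives a subgroup $Z\subset F$ of constant gauge transformations, which act trivially on $\Hs$. So $W$ and $\delta$ are defined on $F/Z$. The possible winding numbers of $\delta$ form a lattice,
\begin{equation}
\Lambda=\delta_*\,\pi_1(F/Z)\ \subset\ \pi_1(T^r)=\Z^r .
\end{equation}

We consider all transformations whose action on $\Hs_\theta$ has the form
\begin{equation}
\label{eq:class}
\gamma_\theta=W(V(\theta))\;e^{i\kappa(\theta)\cdot N}\,R ,
\end{equation}
with smooth functions $V:T^r\to F/Z$ and $\kappa:T^r\to\R^r$. The operator $R$ is a label-independent symmetry of the kinetic terms, such as CP, parity or an exchange of gauge groups. It acts as $N\to s\tau N$ and $\theta\to s\tau\theta$, where $\tau$ permutes the simple factors and $s=-1$ if space is reflected. We call $\gamma$ {\it odd} if $s=-1$ and {\it even} if $s=1$. Its action on the labels is
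\begin{equation}
\label{eq:sigma}
\sigma_\gamma(\theta)=s\tau\theta+\kappa(\theta)-\delta(V(\theta)).
\end{equation}
We require $\sigma_\gamma$ to be a diffeomorphism, and include its Jacobian so that $\gamma$ is unitary. These transformations are linear in the canonical fields and ${\bf B}$, with coefficients that depend on $\hat\theta$. Constant $V$ and $\kappa$ give back the usual generalized CP and parity operations.

When we speak of $\bar\theta$ we assume that there is no axion or massless quark. Perturbative matching to QCD then gives
\begin{equation}
\label{eq:match}
\bar\theta=k\cdot(\theta+\Theta)+(\text{terms independent of }\Theta),
\end{equation}
where the $k_i\ge0$, not all zero, are the embedding indices of color. The classification has three parts.

\begin{description}
\item[(A)] Let $\Gamma$ be a finite group of transformations \eqref{eq:class}. Suppose that no odd element of $\Gamma$ preserves every sector. Then the sectors preserved by some odd element form a closed set of measure zero. In any other sector, $\bar\theta$ can be given any value by a renormalizable, $\Gamma$ invariant deformation of any $\Gamma$ invariant Hamiltonian.
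\item[(B)] Let $\tau$ be the permutation of some odd $R$. An odd transformation with this permutation that preserves every sector exists if and only if
\begin{equation}
\label{eq:criterion}
(1+\tau)\,\Z^r\subset\Lambda .
\end{equation}
It is never label-independent. For $\tau=1$ it can be chosen to have the same square as ordinary CP.
\item[(C)] Allow any symmetry group, finite or not. A renormalizable Hamiltonian for which each sector is preserved by some odd symmetry exists if and only if $(1+\tau)\R^r$ lies in the real span of $\Lambda$, for the permutation $\tau$ of some odd $R$.
\end{description}

We start with (A). Averaging a metric on $T^r$ over $\Gamma$ makes each $\sigma_\gamma$ an isometry. The fixed points of an isometry of a connected manifold form a closed submanifold, which has lower dimension unless the isometry is the identity. This gives the first claim.

Now let $\theta_0$ be fixed by no odd element. Choose a smooth function $b$ that equals one at $\theta_0$ and vanishes on the rest of its orbit, and set
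\begin{equation}
h(\theta)=\sum_{\gamma\in\Gamma}s(\gamma)\,b(\sigma_\gamma\theta).
\end{equation}
Then $h(\sigma_\gamma\theta)=s(\gamma)h(\theta)$. Also $h(\theta_0)>0$, because only even elements contribute there. Let $N_{\rm tot}=\sum_iN_i$, and deform the Hamiltonian in each sector by
\begin{equation}
\Theta_i(\theta)\to\Theta_i(\theta)+\lambda h(\theta)\quad\text{for all }i .
\end{equation}
This amounts to conjugating $H[M(\theta),\Theta(\theta)]$ by $e^{-i\lambda h(\theta)N_{\rm tot}}$. Since $\gamma_\theta N_{\rm tot}\gamma_\theta^{-1}=s(\gamma)N_{\rm tot}$, the two signs cancel and the deformed Hamiltonian is $\Gamma$ invariant. By \eqref{eq:match}, $\bar\theta(\theta_0)$ shifts by $\lambda h(\theta_0)\sum_ik_i$, which is arbitrary.

For (B), suppose that $s=-1$ and that $\sigma_\gamma$ is the identity. Compare winding numbers on the two sides of \eqref{eq:sigma}. The real-valued function $\kappa$ does not wind, so as maps on $\Z^r$,
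\begin{equation}
1=-\tau-\delta_*V_* .
\end{equation}
This implies \eqref{eq:criterion}. It also shows that $V$ cannot be constant, since $1+\tau\ne0$.

Conversely, assume \eqref{eq:criterion}. Every loop in the compact group $F/Z$ can be deformed into a closed one-parameter subgroup of a fixed maximal torus. For each basis vector $e_i$ of $\Z^r$, we can therefore choose such a subgroup $v_i(t)$ with $\delta(v_i(t))=-t(1+\tau)e_i$. Set $V(\theta)=\prod_iv_i(\theta_i)$ and $\kappa=0$. Then \eqref{eq:sigma} gives $\sigma_\gamma(\theta)=\theta$. For $\tau=1$, group the matter fields into multiplets on which the torus acts by phases. Take $R$ to be the CP transformation that conjugates each multiplet, which exists for any gauge group \cite{GR}. Then $RW(V)R^{-1}=W(V)^{-1}$, and so $\gamma^2=R^2$.

For (C), let an odd symmetry of $H$ preserve the sector $\theta$. Invariance of the $\theta$ term requires $\Theta=-\tau\Theta-\kappa$, by \eqref{eq:rules}. Substituting for $\kappa$ in $\sigma_\gamma(\theta)=\theta$ gives
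\begin{equation}
\label{eq:xi}
(1+\tau)\,\xi\in\delta(F),\qquad \xi=\theta+\Theta(\theta).
\end{equation}
The group $\delta(F)$ is closed, and its tangent space is the real span of $\Lambda$. If the condition in (C) fails for every $\tau$, the solutions $\xi$ of \eqref{eq:xi} lie in finitely many closed subgroups of lower dimension. But $\theta\mapsto\xi$ is homotopic to the identity, so it is onto. A nonempty open set of sectors is therefore preserved by no odd symmetry. If instead the condition holds, then for each $\theta$ there is a $V$ with $\delta(V)=-(1+\tau)\theta$. A Hamiltonian invariant under $F$ and $R$, such as the kinetic one, then has the odd symmetry $W(V)R$ in that sector. This completes the derivation.

For a simple gauge group, $\tau=1$ and $\Lambda=n\Z$ for some integer $n\ge0$. The result is then easy to state. {\bf A finite group can protect $\bar\theta$ if and only if $n=1$ or $2$}, and some group can do so if and only if $n\neq0$. Appendix \ref{app} gives
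\begin{center}
\begin{tabular}{lccc}
Theory & $n$ & Finite group & Any group\\ \hline
QCD, or $SU(5)$ with $\bar{\bf 5}+{\bf 10}$ & 1 & yes & yes\\
$Spin(10)$ with three ${\bf 16}$'s & 1 or 2 & yes & yes\\
$E_6$ with three ${\bf 27}$'s & 6 & no & yes\\
$SU(N_c)$ with adjoint fermions only & $2N_c$ & no & yes\\
Pure Yang--Mills & 0 & no & no
\end{tabular}
\end{center}

We can now see where the argument of KMR holds. By (A) and (B), it applies to every finite label-independent group, including the exchange symmetries of left-right and mirror models. By (C), it applies to pure Yang--Mills theory even when the symmetry depends on the label. Their crystal and pendulum resemble this last case, because they have no analog of a chiral rotation. QCD differs from them because it has quarks.

\section{Gauged Parity}
\label{sec:gauged}

Does gauging an ordinary parity $P$ evade (A)? Benabou {\it et al.} \cite{Benabou} give two arguments that it forces $\theta=0$ or $\pi$. Both are correct when the theory has a single value of $\theta$. Let us apply them to $\Hs$, working in the gauge sector as they do.

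The first argument is that gauging projects onto $P$ even states. Take any normalized $\Psi$ supported on $0<\theta<\pi$. Since $P\Psi$ is supported on $-\pi<\theta<0$, the state
\begin{equation}
\frac{1}{\sqrt2}\,(\Psi+P\Psi)
\end{equation}
is normalized and even. Every even state has this form, and the map commutes with $H$ and with $\cos\hat\theta$. The projected theory thus has one sector for each $\theta\in(0,\pi)$. Gauging identifies $\theta$ with $-\theta$ and leaves $|\theta|$ free. In the same way, gauging any finite $\Gamma$ only identifies the sectors within a generic orbit.

The second argument is that the path integral must make sense on backgrounds with orientation-reversing walls. The path integral for $\Hs$ is an integral over $\theta$, so it includes only bundles with vanishing second Chern class. The condition $c_2=0$ in $H^4(X;\Z)$ makes no reference to an orientation of the spacetime $X$. For closed connected $X$, this group is $\Z$ if $X$ is orientable and $\Z_2$ if it is not. Projecting onto $c_2=0$ gives
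\begin{equation}
Z(X)=\begin{cases}\displaystyle\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,Z_\theta(X), & X\text{ orientable},\\[2ex] \tfrac12\big(Z_0(X)+Z_\pi(X)\big), & X\text{ not orientable}.\end{cases}
\end{equation}
The theory is therefore defined on every parity background.

The restriction can be imposed locally \cite{Seiberg}, by a multiplier $\theta(x)$ that equates the instanton density to the field strength of a three-form gauge field. This multiplier is a pseudoscalar. Across a parity wall it changes sign together with the orientation, so the Chern--Simons term that obstructs a constant $\theta$ in \cite{Benabou} is absent. Only $0$ and $\pi$ contribute on a non-orientable manifold, while all values contribute on an orientable one.

Benabou {\it et al.} also suggest that quantum gravity does not allow the label at all. That is a separate assumption, and our argument does not test it.

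\section{Inflation}
\label{sec:inflation}

Suppose we have only ordinary CP, and a single label. KMR mention that the vacua might be made to accumulate near $\bar\theta=0$, as in Dvali's model with branes \cite{Dvali05}. Membranes can also discharge $\bar\theta$ \cite{Kaloper}. Label-dependent couplings give a continuous mechanism that needs neither branes nor fermions.

Let $\Phi_u$ be the flow of $d\theta/du=-\sin\theta$. Explicitly,
\begin{equation}
\tan\frac{\Phi_u(\theta)}{2}=e^{-u}\tan\frac\theta2,\qquad \Phi_u(\theta)-\theta=-2\arg\!\Big(1+e^{i\theta}\tanh\frac u2\Big).
\end{equation}
The second expression is smooth, periodic and odd in $\theta$. Let $\phi$ be a CP-even scalar, such as the inflaton, that starts at $\phi=0$. In an effective theory below a scale $f_\phi$, take real quark masses, if there are quarks, and set
\begin{equation}
\label{eq:roll}
\Theta(x)=\Phi_{\phi(x)/f_\phi}(\hat\theta)-\hat\theta .
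\end{equation}
This interaction is local, Hermitian, Lorentz invariant and invariant under ordinary CP. It gives
\begin{equation}
\bar\theta(x)=\Phi_{\phi(x)/f_\phi}(\hat\theta),\qquad \partial_\mu\bar\theta=-\sin\bar\theta\;\frac{\partial_\mu\phi}{f_\phi}.
\end{equation}
Fluctuations of $\phi$ couple to the instanton density with strength at most $1/f_\phi$, however far $\phi$ rolls.

The interaction \eqref{eq:roll} respects a shift symmetry, $\phi\to\phi+uf_\phi$, under which the label moves as $\theta\to\Phi_{-u}(\theta)$. The motion of the label is implemented by $e^{i\kappa(\theta)N}$ with $\kappa=\Phi_{-u}(\theta)-\theta$. This symmetry is broken only by the potential of $\phi$. The choice of the sine is not a tuning. CP requires the vector field on the circle to be odd, so it must vanish at $0$ and $\pi$. Any odd vector field that is close to $-\sin\theta$, together with its first derivative, has the same attractor.

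Let the initial state have any probability density for $\theta$ bounded by $K/2\pi$. The uniform distribution has $K=1$. This density is conserved, because $U$ commutes with $H$. Once $\phi$ has reached $uf_\phi$, we have $|\bar\theta|>\epsilon$ exactly when
\begin{equation}
\pi-|\theta|<2\arctan\!\big(e^{-u}\cot\tfrac\epsilon2\big).
\end{equation}
Therefore
\begin{equation}
\label{eq:prob}
\mathrm{Prob}\big(|\bar\theta|>\epsilon\big)\le\frac{2K}{\pi}\arctan\!\big(e^{-u}\cot\tfrac\epsilon2\big)\le\frac{4K}{\pi\epsilon}\,e^{-u}.
\end{equation}
For $\epsilon=10^{-10}$ and a displacement of $30f_\phi$, this is about $10^{-3}K$. If the displacement depends on the sector, one adds to \eqref{eq:prob} the probability that it falls short of $uf_\phi$.

The field $\phi$ can end in a minimum of its own potential with a large mass. The QCD vacuum energy plays no role, and no light particle remains. The exceptional sectors near $\theta=\pi$ are required by the winding argument of (C), but their measure is exponentially small.

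\section{Conclusions}
\label{sec:conclusions}

Treating $\theta$ as a property of the state does not rule out symmetry solutions to the strong CP problem. It changes which symmetry has to be imposed. A finite group built from ordinary CP or parity fails, even when gauged. A CP transformation that commutes with large gauge transformations succeeds in every state. Such a transformation exists exactly when \eqref{eq:criterion} holds, and it holds in the Standard Model. By \eqref{eq:lift}, no measurement of the ordinary fields can distinguish the resulting theory from a conventional one with a single sector. The existence of the $\theta$ sectors therefore does not by itself imply an axion or axion dark matter.

These results have limits. The derivations use the standard canonical treatment of gauge theory and its anomaly, and do not include a mathematical construction of four-dimensional QCD. The necessity statements apply to the class \eqref{eq:class}, and we have not considered nonlinear or non-invertible symmetries. Smooth dependence on the label is essential to them, since a coupling that is discontinuous in $\hat\theta$ could cancel it in any theory. The lifted models inherit the usual difficulties of spontaneous CP breaking \cite{DD}. Section \ref{sec:inflation} gives an effective theory, for which we have supplied neither an inflaton potential nor a UV completion.

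\appendix
\section{Unified Groups}
\label{app}

Here we compute $\Lambda$. A loop in $F/Z$ lifts to a path in $F$ from the identity to an element $z$ of the center. Any $z$ in the identity component of $F$ can occur. Let $z$ act on the representation $\rho$ as $e^{2\pi i\zeta_\rho}$, and let there be $n_\rho$ Weyl multiplets of this type. Along the path, $\arg\det V_\rho$ changes by $2\pi(n_\rho\zeta_\rho+\ell_\rho)$, where the integers $\ell_\rho$ are arbitrary. Hence $\Lambda$ is generated by
\begin{equation}
I_\rho\quad(n_\rho\ge1)\qquad\text{and}\qquad\sum_\rho n_\rho\zeta_\rho I_\rho ,
\end{equation}
with $z$ running over these elements. The use of the center is the same as in the Lazarides--Shafi mechanism \cite{LS}.

In QCD the quarks have $I=1$, as does the $\bar{\bf 5}$ of $SU(5)$, so $n=1$. In the Standard Model, $d^c$ and a lepton doublet have $I=(1,0)$ and $(0,1)$, so $\Lambda=\Z^2$. An adjoint fermion of $SU(N_c)$ has $I=2N_c$ and is neutral under the center, so $n=2N_c$. Without fermions, $\delta$ is trivial and $n=0$.

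The ${\bf 16}$ of $Spin(10)$ decomposes under $SU(5)$ as ${\bf 10}+\bar{\bf 5}+{\bf 1}$, so $I=3+1=4$. Consider the central element that is $-1$ on spinors and $+1$ on tensors. Spinor representations are complex, so this element lies in the identity component of $F$ whatever the scalar content. With three families it contributes $3\cdot\frac12\cdot4=6$. Thus $n$ divides $\gcd(4,6)=2$. Explicitly, follow ordinary CP by a rotation of the three families through the angles
\begin{equation}
\tfrac12\theta,\qquad-\tfrac12\theta,\qquad-\tfrac12\theta ,
\end{equation}
and of any scalar spinors through $\frac12\theta$. Then $\delta=-2\theta$, as required. At $\theta=2\pi$ the rotation is the central element, so its action on observables is periodic.

The ${\bf 27}$ of $E_6$ decomposes under $Spin(10)$ as ${\bf 16}+{\bf 10}+{\bf 1}$, so $I=4+2=6$. The center $\Z_3$ acts nontrivially only on complex representations, and so lies in the identity component of $F$. With $n_g$ families it contributes $n_g\cdot\frac13\cdot6=2n_g$, and
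\begin{equation}
n=\gcd(6,2n_g).
\end{equation}
An $E_6$ theory whose fermions are $n_g$ copies of the ${\bf 27}$ thus has a sector-preserving CP transformation exactly when $n_g$ is not a multiple of three.

\end{document}
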